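# CRITICAL THRESHOLDS IN NON-ISOTROPIC EULER-POISSON EQUATIONS WITH PRESSURE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We identify a critical threshold for the multi-dimensional Euler-Poisson equations with zero background, allowing for pressure and assuming no symmetry. It compares the energy $\mathcal E$ and the mass $M$ with the speed $U$ of the initial flow at spatial infinity. In three dimensions we prove that smooth solutions break down in finite time whenever $\mathcal E>\frac12MU^2$. This holds for both repulsive and attractive forcing, in explicit ranges of the adiabatic exponent $\gamma$, provided that either the flow is irrotational or the density has compact support. The constant is optimal: every energy in $(0,\frac12MU^2)$ is attained by a global smooth solution of mass $M$ and initial speed at most $U$.

For localized data the threshold energy is zero. We show that for repulsive forcing and a pressure with $\gamma>3/2$, every rapidly decaying smooth initial configuration of positive mass in $\mathbb R^3$ breaks down, with no condition on its size, its vorticity or the presence of vacuum. In the plane, repulsive forcing leads to breakdown for every bounded irrotational initial velocity and, in the presence of pressure, for every bounded initial velocity with bounded potential vorticity.

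**AMS subject classification:** Primary 35Q35; Secondary 35B44, 35L65.

**Key Words:** Euler-Poisson equations, critical threshold, pressure, breakdown, global existence, non-isotropic flow.

## Contents

1. Introduction
2. The action along the particle path
3. Critical thresholds – potential flow with repulsive forcing
4. Critical thresholds – potential flow with attractive forcing
5. Critical thresholds – multi-D model with vorticity
6. Critical thresholds – 2D model
7. Global smooth solutions below the threshold
8. Appendix

## 1. Introduction

We are concerned with the Euler-Poisson equations in $\mathbb R^n$, $n\ge2$,

$$\rho_t+\nabla\cdot(\rho u)=0,\tag{1.1}$$
$$u_t+u\cdot\nabla u+\nabla h(\rho)=k\nabla\phi,\tag{1.2}$$
$$\Delta\phi=\rho .\tag{1.3}$$

They govern the density $\rho$ and velocity $u$ of a charged gas if $k>0$, and of a self-gravitating gas if $k<0$. We take $\phi=G*\rho$, where $G$ is the standard fundamental solution of $\Delta$. The pressure and the enthalpy are
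$$p=A\rho^\gamma,\qquad h=\frac{A\gamma}{\gamma-1}\rho^{\gamma-1},\qquad A\ge0,\quad\gamma>1 .$$
In the pressureless case, $A=0$, conditions on $\gamma$ are void.

Engelberg, Liu and Tadmor [9] discovered that global regularity for these equations is decided by an $O(1)$ critical threshold. In one dimension, with $k>0$ and $A=0$, the solution is global precisely when $u_0'>-\sqrt{2k\rho_0}$. In particular, a fluid which starts from rest with positive density remains smooth. They also treated pressureless isotropic flows, and proposed the non-isotropic model with pressure as the next problem.

Tadmor and Wei [27] found a subcritical region with pressure in one dimension. Sharp thresholds for pressureless isotropic flows were obtained in [29, 28, 1]; see [3, 22] for a confining force or a nonzero background. Without symmetry, there are thresholds for a restricted model in which $\nabla^2\phi$ is replaced by a multiple of the identity [15], and local blow-up conditions for attractive pressureless flow [4, 6]. Global solutions with pressure are known for small densities and uniformly expanding velocities [23, 10, 2, 12], and near a nonzero constant background [11].

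The classical non-existence theorems with pressure are those of Makino and Perthame [19] for $k<0$ and of Perthame [21] for $k>0$. Both assume spherical symmetry and compact support; see also [13]. Whether symmetry is needed was asked by Makino [18], and a partial answer appears in [14]. For $k=0$, breakdown was proved for compactly supported data in [20], and for decaying irrotational flows of finite mass by Suzuki [26].

In this paper we obtain a threshold for the non-isotropic model with pressure. Set
$$M=\int\rho_0,\qquad \mathcal E=\int\Big(\frac12\rho|u|^2+\frac{p}{\gamma-1}-\frac k2\rho\phi\Big)dx,\qquad U=\limsup_{|x|\to\infty}|u_0(x)|\in[0,\infty].$$
We show that a global smooth solution must satisfy

$$\mathcal E\le\tfrac12MU^2\tag{1.4}$$

in each of the following cases.

(1) The flow is irrotational, and either $n\ge3$, $k\ge0$ (Theorem 3.2), or $n=3$, $k<0$, $\gamma>6/5$ (Theorem 4.1). In the attractive case it must also satisfy $\mathcal E\ge0$.

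(2) The vorticity is arbitrary, the density has compact support, and either $n\ge3$, $k>0$, $A>0$, $\gamma>n/2$, or $n=3$, $k<0$, $\gamma\ge4/3$ (Theorem 5.2).

(3) The vorticity is arbitrary, the solution has Sobolev regularity with rapidly decaying data, and $n=3$, $k\ge0$, $A>0$, $\gamma>3/2$. Here $U=0<\mathcal E$, so that all such solutions break down (Theorem 5.4).

Conversely, for $n\ge3$ every energy strictly between $0$ and $\frac12MU^2$ occurs for a global smooth solution with mass $M$ and initial speed at most $U$ (Theorem 7.1).

The meaning of (1.4) is visible in the expanding pressureless isotropic flows of [9, Remark 5.4]. The shell starting at radius $\alpha$ has a terminal speed $Q(\alpha)$. Shells collide unless $Q$ is non-decreasing, and hence unless $Q\le U$. Since $\mathcal E$ is the mass integral of $Q^2/2$, this gives (1.4). Pressure and the loss of symmetry destroy the ordinary differential equations behind this argument, but its conclusion survives.

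We use two mechanisms. In a smooth potential flow, particle paths minimize the action, and we compare them with paths that start far away. The closest earlier work here is [26], which uses the velocity potential and the decay of the pressure in the case $k=U=0$. With vorticity, we show that matter cannot penetrate a slowly receding barrier, in spite of the nonlocal force. Playing such confinement against the virial identity is the scheme of [20, 21]; see also [7].

The threshold is sharp as a condition on $(M,\mathcal E,U)$. It is not sufficient for the regularity of an individual solution; see Remark 7.2. We do not treat a nonzero background, and for rotational flows in three dimensions we do not prove (1.4) beyond the cases of Section 5.

The paper is organized as follows. Section 2 contains the basic identities and the comparison of actions. Sections 3 and 4 deal with potential flows, Section 5 with vorticity, and Section 6 with the plane. Global solutions are constructed in Section 7, using an energy estimate proved in the Appendix.

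## 2. The action along the particle path

By a *smooth solution* on $[0,T)$ we mean a pair $(\rho,u)$ such that:

- $\rho\ge0$ is continuous, and $u$ and $h(\rho)$ are $C^1$;
- $\rho$, $\nabla u$ and $\nabla h(\rho)$ are bounded on every strip $[0,T']\times\mathbb R^n$, $T'<T$;
- (1.1) holds in distributions, and (1.2) holds at every point;
- $0<\int(1+|x|^2)\rho_0\,dx<\infty$.

As in [9, 19, 20], equation (1.2) is imposed in the vacuum region too, if there is one. Solutions with a physical vacuum boundary are not smooth in this sense. *Breakdown* means that $T=\infty$ is impossible.

Let $X(t,a)$ be the flow map of $u$. It is a bi-Lipschitz $C^1$ diffeomorphism which carries $\rho_0\,da$ to $\rho\,dx$, and
$$X_{tt}=-\nabla V(t,X),\qquad V:=h(\rho)-k\phi .$$
The force $\nabla V$ is continuous and bounded on strips. We write $\mathcal E=K+\Pi+P$, where
$$K=\frac12\int\rho|u|^2,\qquad \Pi=\frac1{\gamma-1}\int p,\qquad P=-\frac k2\int\rho\phi .$$
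For $n\ge3$ we have $\phi<0$, so $P$ has the sign of $k$. We also set
$$I=\int\rho|x|^2,\qquad J=\int\rho\,x\cdot u,\qquad q=\frac{I}{2t^2},\qquad \mathcal E_w=\frac12Mw^2,$$
and denote by $\overline f(t)=t^{-1}\int_0^tf$ the time average of $f$.

**Lemma 2.1.** *The energy is conserved, $I'=2J$, and for $n\ge3$*
$$J'=2K+n(\gamma-1)\Pi+(n-2)P.\tag{2.1}$$
*For $n=2$ the last term is replaced by $b:=kM^2/4\pi$. Moreover,*
$$|(\sqrt I)'|\le\sqrt{2K},\qquad \sqrt q\le\sqrt{\overline K}+\frac Ct,\qquad \frac Jt=2q+tq'.\tag{2.2}$$

*Proof.* Write the integrals in the variable $a$. On a strip, $|X|+|X_t|\le C(1+|a|)$, and the time derivative of $G(X(t,a)-X(t,a'))$ is bounded by $C|a-a'|^{2-n}$. We may therefore differentiate under the integral sign. Since $\nabla p=\rho\nabla h$,
$$K'=-\int\rho u\cdot\nabla V,\qquad \Pi'=-\int p\,\nabla\cdot u=\int\rho u\cdot\nabla h,\qquad P'=-k\int\rho u\cdot\nabla\phi ,$$
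and these sum to zero. Next,
$$J'=2K+n\int p+\frac k2\iint\rho(x)\rho(y)\,(x-y)\cdot\nabla G(x-y)\,dx\,dy,$$
which is (2.1). Finally, (2.2) follows from $I'=2J$ and the Cauchy-Schwarz inequality. □

Differentiating $(\nabla_aX)^\top X_t$ in time gives the classical Weber formula
$$(\nabla_aX)^\top X_t=u_0(a)+\nabla_a\int_0^t\Big(\frac12|u|^2-V\Big)(s,X(s,a))\,ds.\tag{2.3}$$
Suppose now that the flow is irrotational, $u_0=\nabla\psi_0$, and define
$$\psi(t,X(t,a))=\psi_0(a)+\int_0^t\Big(\frac12|u|^2-V\Big)(s,X(s,a))\,ds .$$
Then $\psi\in C^1$, $\nabla\psi=u$ by (2.3), and $\psi_t+\frac12|u|^2+V=0$. The mean action $S(t):=\int\rho\psi\,dx$ satisfies
$$S'=K-\gamma\Pi-2P.\tag{2.4}$$
On the other hand, along any $H^1$ path $y(s)$,
$$\psi(t,y(t))-\psi_0(y(0))=\int_0^t\Big(\frac12|y'|^2-\frac12|y'-u|^2-V\Big)ds .\tag{2.5}$$
If $w>U$, there is a $\Lambda\ge0$ such that
$$\psi_0(x)\le\Lambda+w|x|\quad\text{for all }x.\tag{2.6}$$
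These facts yield an upper bound on $S$.

**Lemma 2.2.** *Let $u_0=\nabla\psi_0$ satisfy (2.6), and assume that $n\ge3$, $k\ge0$, or that $n=3$, $k<0$. Then for $0\le\theta\le1$,*
$$S(t)\le M\Lambda+t\Big[2\theta\sqrt{\mathcal E_wq}+(1-\theta)^2q\Big]+C_0t^{1/3},\tag{2.7}$$
*where $C_0=0$ if $k\ge0$, and $C_0$ depends only on $k$ and $M$ otherwise. For $\theta=0$ only $\psi_0(0)\le\Lambda$ is needed.*

*Proof.* Let $y(s)=(\theta+(1-\theta)s/t)x$. If $k\ge0$ then $V\ge0$, and (2.5) gives
$$\psi(t,x)\le\psi_0(\theta x)+\frac{(1-\theta)^2|x|^2}{2t}.\tag{2.8}$$

If $k<0$ we use instead the paths
$$y(s)+\ell(s)e,\qquad \ell(s)=\min\{s,t-s\}^{2/3},$$
and average (2.5) over unit vectors $e$. These paths have the same end points as $y$, and the cross term in their kinetic energy averages to zero. The mean of $|\cdot-\xi|^{-1}$ over any sphere of radius $\ell$ is at most $1/\ell$, so the mean of $-V$ is at most $|k|M/4\pi\ell$. Thus (2.8) holds with the additional term
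$$\int_0^t\Big(\frac12\ell'^2+\frac{|k|M}{4\pi\ell}\Big)ds=Ct^{1/3}.$$

In both cases, integrate against $\rho(t,x)$ and use $\int\rho|x|\le\sqrt{MI}$. □

## 3. Critical thresholds – potential flow with repulsive forcing

We first recall that a repulsive gas converts all its energy into kinetic energy. Estimates of this type go back to [5, 21, 8]. They do not require the flow to be irrotational.

**Lemma 3.1.** *Let $n\ge3$, $k\ge0$, or $n=2$, $k=0$, and let $\mathcal E>0$. Put*
$$\tau=\sqrt{I(0)/2\mathcal E},\qquad\kappa=\min\{1/2,\,n(\gamma-1)\}.$$
*Then $\sqrt q\le\sqrt{\mathcal E}(1+\tau/t)$ and*
$$Z(t):=\frac12\int\rho\Big|u-\frac{x}{t+\tau}\Big|^2+\Pi+P\le4\mathcal E\Big(1+\frac t\tau\Big)^{-\kappa}.$$
*For a global solution, $\Pi,P\to0$ and $K,q\to\mathcal E$ as $t\to\infty$.*

*Proof.* The first bound follows from (2.2) and $K\le\mathcal E$. We have $Z=\mathcal E-J/(t+\tau)+I/2(t+\tau)^2$. Hence $Z(0)\le4\mathcal E$, and by Lemma 2.1
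$$(t+\tau)Z'=-\int\rho\Big|u-\frac x{t+\tau}\Big|^2-n(\gamma-1)\Pi-(n-2)P\le-\kappa Z .\tag{3.1}$$
Integration gives the bound on $Z$. The limits follow because each of the three terms of $Z$ is non-negative. □

By (2.4), the action therefore grows like $\mathcal Et$. Above the threshold this is faster than Lemma 2.2 permits.

**Theorem 3.2** (Breakdown of repulsive potential flows). *Let $n\ge3$, $k\ge0$, $A\ge0$, $\gamma>1$ and $u_0=\nabla\psi_0$. If $\mathcal E>\frac12MU^2$, the smooth solution breaks down in finite time.*

*More precisely, normalize $\int\rho_0\psi_0=0$, and suppose that (2.6) holds with $w\ge0$ and $\mathcal E_w<\mathcal E$. Then the life span satisfies*
$$T\le\max\Big\{\frac{2M\Lambda}{\delta},\ \tau\Big(\frac{(16\gamma+38)\mathcal E}{\delta}\Big)^{1/\kappa}\Big\},\qquad\delta:=\big(\sqrt{\mathcal E}-\sqrt{\mathcal E_w}\big)^2 .\tag{3.2}$$

*Proof.* Let $\tau\le t<T$. By (2.4),
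$$S'=\mathcal E-(\gamma+1)\Pi-3P\ge\mathcal E-(\gamma+2)Z .$$
Since $S(0)=0$, Lemma 3.1 gives
$$S(t)\ge\mathcal Et-8(\gamma+2)\mathcal Et(\tau/t)^\kappa .$$
Now take $\theta=1-\sqrt{\mathcal E_w/\mathcal E}$ in (2.7). The bound on $q$ gives
$$S(t)\le M\Lambda+(\mathcal E-\delta)t(1+\tau/t)^2\le M\Lambda+(\mathcal E-\delta)t+3\mathcal E\tau .$$
Consequently $\delta\le M\Lambda/t+(8\gamma+19)\mathcal E(\tau/t)^\kappa$. One of the two terms on the right is at least $\delta/2$, which proves (3.2). □

*Remark* 3.1. For a gas of positive energy starting from rest we may take $\Lambda=w=0$. Breakdown then occurs by the time $C(n,\gamma)\sqrt{I(0)/\mathcal E}$, whatever the shape of $\rho_0$. The global one-dimensional solutions of [9, 27] escape this argument because there $-k\phi$ tends to $-\infty$ linearly in $|x|$.

## 4. Critical thresholds – potential flow with attractive forcing

For $k<0$ the energy does not force dispersion, and part of the gas might remain bound. A bound part accumulates action at a positive rate, however, and Lemma 2.2 rules this out.

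**Theorem 4.1** (The energy window for attractive potential flows). *Let $n=3$, $k<0$, $A\ge0$, $\gamma>6/5$ and $u_0=\nabla\psi_0$. If the smooth solution is global, then*
$$0\le\mathcal E\le\tfrac12MU^2,$$
*and $\overline\Pi$ and $\overline P$ tend to zero along a sequence of times $t_j\to\infty$. In particular, negative energy leads to breakdown even if $U=\infty$.*

*Proof.* If $U<\infty$, fix $w>U$ and put $D=(\sqrt q-\sqrt{\mathcal E_w})_+^2$. If $U=\infty$, put $D=0$. Minimizing (2.7) over $\theta$ in the first case, and taking $\theta=0$ in the second, we find
$$S/t\le q-D+o(1),\qquad t\to\infty .\tag{4.1}$$

We first show that $\overline K$ is bounded. If $\gamma\le2$ or $A=0$, then
$$S'=3K+(2-\gamma)\Pi-2\mathcal E\ge3K-2\mathcal E .$$
By (4.1) and (2.2), $3\overline K-2\mathcal E\le q+o(1)\le2\overline K+o(1)$, as required. If $\gamma>2$ and $A>0$, the Hardy-Littlewood-Sobolev inequality gives
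$$|P|\le C\|\rho\|_{6/5}^2\le CM^{2/3}\int\rho^{4/3}\le\Pi+C,$$
so $K=\mathcal E-\Pi+|P|$ is itself bounded. In either case (2.2) shows that $q$ is bounded for $t\ge1$ and that $\overline K-q\ge-o(1)$.

Since $\gamma>6/5$, we can choose $c$ with $\gamma/3(\gamma-1)<c<2$. By (2.1) and (2.4),
$$(S+cJ)'=(1+2c)K+c_1\Pi+c_2|P|,$$
where $c_1=3c(\gamma-1)-\gamma>0$ and $c_2=2-c>0$. Integrate, divide by $t$, and use (4.1) and $J/t=2q+tq'$. This gives
$$(1+2c)(\overline K-q)+c_1\overline\Pi+c_2\overline{|P|}+D\le c\,tq'+o(1).\tag{4.2}$$

Because $q$ is bounded, there are times $t_j\to\infty$ with $\limsup t_jq'(t_j)\le0$. Along these times every term on the left of (4.2) tends to zero. Therefore
$$\mathcal E=\overline K+\overline\Pi+\overline P=\lim_jq(t_j)\ge0 ,$$
and $D(t_j)\to0$ gives $\mathcal E\le\mathcal E_w$ when $U<\infty$. Let $w\downarrow U$. □

*Remark* 4.1. For $U=0$ the window reduces to $\mathcal E=0$, and this value occurs. Take $A=0$ and a smooth radial density of compact support with $\rho_0(0)>0$. Let $m(\alpha)$ be the mass inside radius $\alpha$. Then
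$$|X|^{3/2}=\alpha^{3/2}+\tfrac32t\sqrt{|k|m(\alpha)/2\pi}$$
defines a global smooth radial flow, in which each shell moves at its escape speed.

*Remark* 4.2. For $\gamma=6/5$ the Plummer sphere, $\rho=C(1+|x|^2)^{-5/2}$, $u=0$, is a steady state of positive energy. Its second moment diverges logarithmically, so it lies just outside our class. It indicates that $6/5$ is the natural limit of Theorem 4.1.

## 5. Critical thresholds – multi-D model with vorticity

### 5.1. Density with compact support.

Consider a plane which recedes from the gas slightly faster than the fluid beyond it. A particle ahead of the plane approaches it transversally, and so spends little time near the gas. The impulse it receives can then be small even when we have no uniform bound on the field.

**Lemma 5.1.** *Consider a global smooth solution with $n\ge3$, $U<\infty$ and $\rho_0$ of compact support. Assume that $k\le0$, or that $k>0$, $A>0$, $\gamma>n/2$. Then for every $w>U$ there is an $R$ such that $\operatorname{supp}\rho(t)\subset\{|x|\le R+wt\}$ for all $t$.*

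*Proof.* Write $w=U+3\delta$. If $k\le0$, put $t_0=0$. If $k>0$, fix $r\in(n/2,n)$ with $r\le\gamma$. By Lemma 3.1 and interpolation with the mass, for any $\varepsilon>0$ there is a $t_0$ such that $\|\rho(t)\|_r\le\varepsilon$ for $t\ge t_0$. At distance at least $z$ from the support, Hölder's inequality then gives
$$|k\nabla\phi|\le f(z):=C\min\{\varepsilon z^{1-n/r},\,z^{1-n}\}.$$
Since $-1<1-n/r<0$, we can fix $\varepsilon$, and with it $t_0$, so that $\int_0^\infty f\le\delta^2/2$.

On strips the acceleration is bounded, so $u$ is bounded and Lipschitz in $(t,x)$. On $[0,t_0]$ the acceleration tends to zero uniformly as $|x|\to\infty$. Hence there is an $R$ such that $\operatorname{supp}\rho(t_0)\subset\{|x|<R\}$ and $|u(t_0,x)|\le U+\delta$ for $|x|\ge R$.

For a unit vector $e$, consider the decreasing family of half spaces
$$H_t=\{x:\ e\cdot x\ge R+w(t-t_0)\},\qquad t\ge t_0.$$
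Suppose that the support meets $H_t$ for the first time at $t_1>t_0$. We claim that
$$e\cdot u(s,\cdot)\le U+2\delta\quad\text{on }H_s,\qquad t_0\le s\le t,\tag{5.1}$$
holds with $t=t_1$. It holds with $t=t_0$.

Assume (5.1) for some $t\le t_1$, and follow backward in time a particle located in $H_t$ at time $t$. Its height above $\partial H_s$ has derivative at most $-\delta$ whenever it is non-negative. The height at time $s$ is therefore at least $\delta(t-s)$. In particular, for $s<t$ the particle is in vacuum, and at time $t_0$ it has $e\cdot u\le U+\delta$.

If $k\le0$, its acceleration in the direction $e$ is non-positive, because all the mass lies behind the plane. If $k>0$, its total impulse is at most
$$\int_{t_0}^tf(\delta(t-s))\,ds\le\delta/2 .$$
Thus $e\cdot u\le U+\frac32\delta$ on $H_t$. This improves (5.1), and the claim follows from the uniform continuity of $u$.

We have also shown that every particle in $H_{t_1}$ came from $H_{t_0}$. That half space does not meet $\operatorname{supp}\rho(t_0)$, which is a contradiction. Since $e$ is arbitrary, the lemma follows after enlarging $R$. □

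**Theorem 5.2** (Breakdown with arbitrary vorticity). *Let $\rho_0$ have compact support. Assume that*

(i) *$n\ge3$, $k>0$, $A>0$ and $\gamma>n/2$; or*

(ii) *$n=3$, $k<0$, $A\ge0$ and $\gamma\ge4/3$.*

*If $\mathcal E>\frac12MU^2$, the smooth solution breaks down in finite time.*

*Proof.* For a global solution, Lemma 5.1 gives $\limsup q\le\frac12MU^2$. In case (i), Lemma 3.1 gives $q\to\mathcal E$, a contradiction.

In case (ii), $J'=\mathcal E+K+(3\gamma-4)\Pi\ge\mathcal E+K$. Since $q$ is bounded for $t\ge1$, (2.2) yields
$$q+(tq)'=J/t\ge\mathcal E+\overline K-o(1)\ge\mathcal E+q-o(1).$$
Hence $\liminf q\ge\mathcal E$, again a contradiction. □

When the velocity also has compact support, as in [19, 21], no condition on $\mathcal E$ or $\gamma$ is needed. This follows from an elementary argument, which combines the Riccati inequality of [4] with the analyticity of the exterior field.

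**Proposition 5.3.** *Let $n\ge2$, $k\ne0$, and let $\rho_0$ have compact support. Suppose that $\nabla u_0$ is symmetric and $\nabla\cdot u_0\le0$ on a nonempty open subset $O$ of the unbounded component of $\mathbb R^n\setminus\operatorname{supp}\rho_0$. Then the smooth solution breaks down in finite time.*

*Proof.* Paths starting in $O$ remain outside the support. Along them $N=\nabla u$ solves $N'=-N^2+k\nabla^2\phi$, and so stays symmetric. Its trace $d$ satisfies
$$d'=-|N|^2\le-d^2/n,\qquad d(0)\le0.$$
If the solution is global, $d$ can never be negative. Hence $d\equiv0$, $N\equiv0$, and $\nabla^2\phi(0,\cdot)=0$ on $O$. By analyticity, $\nabla\phi(0,\cdot)$ is constant near infinity. This is impossible, because $|x|^{n-1}|\nabla\phi(0,x)|$ has a finite positive limit. □

### 5.2. Rapidly decaying data.

Without vacuum, the gas beyond the barrier has its own pressure and field. We control these by energy estimates on balls whose radius is half the distance from their center to the barrier.

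We use Makino's variable [17],
$$\sigma=\frac{2\sqrt{A\gamma}}{\gamma-1}\rho^{(\gamma-1)/2},\qquad h=\frac{\gamma-1}{4}\sigma^2.$$
Then $W=(\sigma,u)$ solves
$$W_t+\sum_i\mathsf A_i(W)\partial_iW=(0,k\nabla\phi),\tag{5.2}$$
with symmetric matrices $\mathsf A_i$ which are linear in $W$. If $\rho_0,\sigma_0,u_0$ are Schwartz functions on $\mathbb R^3$, the standard theory [16, 17] provides a local *Sobolev solution*, with $\rho,\sigma,u\in C([0,T);H^m)$ for all $m$.

**Theorem 5.4** (Breakdown of all localized data). *Let $n=3$, $k\ge0$, $A>0$ and $\gamma>3/2$. If $\rho_0,\sigma_0,u_0$ are Schwartz functions and $\rho_0\not\equiv0$, then the Sobolev solution has finite life span.*

*Proof.* Suppose that it is global. On each strip the flow map has bounded displacement and bounded derivatives, so $\rho$ and $\sigma$ remain bounded in the Schwartz class. Hence $|\nabla^j\nabla V|\le C_j\langle x\rangle^{-2-j}$. Differentiating (1.2) and integrating along particle paths, we find by induction that
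$$|\nabla^jW|\le C_j\langle x\rangle^{-2-j}\quad\text{on each strip}.\tag{5.3}$$

Fix $\delta>0$ with $\frac12M\delta^2<\mathcal E$. Fix $r\in(3/2,3)$ with $r\le\gamma$, and $0<\alpha<\min\{1/2,\,2-3/r\}$. Put $g(z)=\min\{z^\alpha,z^{-\alpha}\}$. We shall choose $\varepsilon$ small and then $R$ large. The constants $C$ below are independent of $\varepsilon$, $R$ and $t$.

Where $z=z(t,x):=|x|-R-\delta t$ is positive, let $B$ be the ball with center $x$ and radius $z/2$, and define
$$N_1(t,x)=z\|\nabla W\|_{L^\infty(B)}+\sum_{j=2}^3z^{j-3/2}\|\nabla^jW\|_{L^2(B)},$$
$$N_2(t,x)=\sum_{j=0}^2z^{j+1/2}\|\nabla^j\rho\|_{L^2(B)}.$$
We claim that for all $t$,
$$N_1\le\varepsilon g(z),\qquad N_2\le\varepsilon^2g(z)\qquad\text{wherever }z>0.\tag{5.4}$$

For large $R$ we have $N_1+N_2\le\varepsilon^3g(z)$ at $t=0$. By (5.3) and the decay of $\rho$, the ratios $N_i/g(z)$ tend to zero as $z\to0$ and as $z\to\infty$, uniformly on strips. Their suprema are therefore continuous in $t$. It suffices to assume (5.4) on $[0,t]$ and to improve it.

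*Step 1: the distant charge.* By Lemma 3.1, $\|\rho(s)\|_r\to0$ as $s\to\infty$. On bounded time intervals, $\rho$ and its second moment are bounded. Consequently
$$\eta_R:=\sup_{s\ge0}\|\rho(s)\|_{L^r(|y|>R/2)}\to0\quad\text{as }R\to\infty .$$
Splitting the integral at $|y|=R/2$ and using Hölder's inequality, we obtain
$$F:=z\int_{|y-x|>z/2}\frac{\rho(s,y)}{|x-y|^2}\,dy\le C\min\{\eta_Rz^{2-3/r},z^{-1}\}+\frac{Mz}{(z+R/2)^2}.$$
By the choice of $\alpha$, the right side divided by $g(z)$ tends to zero as $R\to\infty$, uniformly in $z>0$. We take $R$ so large that $F\le\varepsilon^2g(z)$ for all $s\ge0$.

*Step 2: the field.* Let $\vartheta$ be a cutoff at scale $z$, equal to $1$ on $B(x,5z/8)$ and supported in $B(x,3z/4)$. The latter ball is covered by a bounded number of balls of the kind used in (5.4), with comparable radii. For $j=2,3$, Plancherel's theorem and (5.4) give
$$\|\nabla^{j+1}G*(\vartheta\rho)\|_2\le C\|\nabla^{j-1}(\vartheta\rho)\|_2\le C\varepsilon^2z^{1/2-j}g(z).$$
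On $B$ we have $|\nabla^{j+1}G*((1-\vartheta)\rho)|\le Cz^{-j-1}F$. Hence
$$\|\nabla^{j+1}\phi\|_{L^2(B)}\le C\varepsilon^2z^{1/2-j}g(z),\qquad j=2,3.\tag{5.5}$$

*Step 3: energy estimates.* Integrating the bound $|\nabla W|\le\varepsilon g(z)/z$ along rays from infinity, we get
$$|W|\le\varepsilon\int_0^\infty g(\zeta)\frac{d\zeta}\zeta\le C\varepsilon\qquad\text{wherever }z\ge0 .\tag{5.6}$$
Fix $x$ with $z=z(t,x)>0$. For $s\le t$ put $z_s=z+\delta(t-s)$ and $B_s=B(x,z_s/2)$. These balls shrink at speed $\delta/2$, which for small $\varepsilon$ exceeds all characteristic speeds. The boundary terms in the $L^2(B_s)$ energy estimates for (5.2) and (1.1) therefore have the favorable sign.

The scaled Sobolev inequalities give
$$\|\nabla^2W\|_{L^4(B_s)}\le Cz_s^{-5/4}N_1,\qquad\|\nabla\rho\|_{L^4(B_s)}\le Cz_s^{-9/4}N_2,\qquad\|\rho\|_{L^\infty(B_s)}\le Cz_s^{-2}N_2 .$$
When (5.2) is differentiated $j=2,3$ times, the commutators are thus bounded in $L^2(B_s)$ by $Cz_s^{1/2-j}N_1^2$. When (1.1) is differentiated $j=0,1,2$ times, the terms other than transport are bounded by $Cz_s^{-3/2-j}N_1N_2$. Using (5.4), (5.5) and $g\le1$, we find
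$$\frac d{ds}\|\nabla^jW\|_{L^2(B_s)}\le C\varepsilon^2z_s^{1/2-j}g(z_s),\qquad j=2,3,$$
$$\frac d{ds}\|\nabla^j\rho\|_{L^2(B_s)}\le C\varepsilon^3z_s^{-3/2-j}g(z_s),\qquad j=0,1,2 .$$
For $\beta\ge1/2$ the function $z^{-\beta}g(z)$ is decreasing, and
$$\int_0^tz_s^{-1-\beta}g(z_s)\,ds\le Cz^{-\beta}g(z).$$
Integrating in $s$ and using the initial bounds, we conclude that at $(t,x)$
$$\sum_{j=2}^3z^{j-3/2}\|\nabla^jW\|_{L^2(B)}\le C\varepsilon^2g(z),\qquad N_2\le C\varepsilon^3g(z).$$

By the Sobolev-Poincaré inequality, the oscillation of $\nabla W$ on $B$ is at most $C\varepsilon^2g(z)/z$. Sum this bound over the points on the ray through $x$ at heights $(3/2)^iz$, $i\ge0$. Since $\nabla W$ vanishes at infinity, we obtain $z\|\nabla W\|_{L^\infty(B)}\le C\varepsilon^2g(z)$. For small $\varepsilon$ this improves (5.4), and the claim is proved.

*Step 4: conclusion.* By (5.6), $|u|<\delta$ wherever $|x|\ge R+\delta t$. Thus $|X(t,a)|\le\max\{|a|,R\}+\delta t$ for every $a$, and
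$$\limsup_{t\to\infty}q\le\tfrac12M\delta^2<\mathcal E .$$
This contradicts Lemma 3.1. □

## 6. Critical thresholds – 2D model

In the plane, repulsion supplies an unlimited amount of kinetic energy, and no finite $U$ is subcritical. Moreover the potential vorticity $\omega/\rho$, where $\omega=\partial_1u_2-\partial_2u_1$, is transported. This allows the comparison of actions to be carried out for rotational flows.

We use Serre's compensated integrability inequality [24, 25]. If $\mathsf T\in L^1(\mathbb R^3)$ is a symmetric non-negative $3\times3$ tensor whose row-wise divergence is a finite measure, then
$$\int(\det\mathsf T)^{1/2}\le C\|\operatorname{Div}\mathsf T\|_{\mathcal M}^{3/2}.\tag{6.1}$$

**Theorem 6.1** (Breakdown in the plane). *Let $n=2$ and $U<\infty$. Assume that $\omega_0=0$, or that $A>0$ and $|\omega_0|\le C\rho_0$. If $k>0$, the smooth solution breaks down in finite time. If $k=0$, it breaks down whenever $\mathcal E>\frac12MU^2$.*

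*Proof.* Suppose that the solution is global.

*Step 1: the energies for $k>0$.* By Jensen's inequality,
$$k\int\rho(t)\phi(s)\,dx\le b\log\frac{2(I(t)+I(s))}M,\qquad b=\frac{kM^2}{4\pi}.\tag{6.2}$$
Taking $s=t$ gives $K\le\mathcal E-P\le C\log(2+I)$. By (2.2), $I\le Ct^2\log t$ for large $t$, and therefore $-P\le b\log t+O(\log\log t)$.

Define $Z$ as in Lemma 3.1, with $\tau=1$. The computation (3.1) now gives $(t+1)Z'\le-b$, whence $\Pi+P\le C-b\log t$. Together these bounds show that
$$\Pi=o(\log t),\qquad -P=(b+o(1))\log t,\qquad K=(b+o(1))\log t .\tag{6.3}$$

*Step 2: the action.* By (2.3), the flow carries $\omega_0\,da$ to $\omega\,dx$. Thus $|\omega|\le C\rho$ and $\omega_t+\nabla\cdot(\omega u)=0$. Put
$$v=\nabla^\perp G*\omega,\qquad\beta=\sum_i\partial_iG*(\omega u^\perp_i),\qquad u^\perp=(-u_2,u_1).$$
Both are continuous. The Helmholtz decomposition of $\omega u^\perp$ reads $\omega u^\perp=\nabla\beta-v_t$ in distributions. Since $u\cdot\nabla u=\nabla|u|^2/2+\omega u^\perp$, the continuous form
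$$(u-v)\cdot dx-\big(\tfrac12|u|^2+V+\beta\big)dt$$
is closed, and equals $d\psi$ for some $\psi\in C^1$. Because $v(0,x)\to0$ as $|x|\to\infty$, (2.6) holds for every $w>U$. Formula (2.5) holds with the extra integrand $-\beta-v\cdot y'$.

We apply this formula to the particle paths, and to the segments of Lemma 2.2 with a fixed $\theta\in(0,1]$. Integrating over the mass and eliminating $S(t)$, we obtain
$$\int_0^t(K-\gamma\Pi-2P)\,ds\le C+t\Big[2\theta\sqrt{\mathcal E_wq}+(1-\theta)^2q\Big]+k\int_0^t\!\!\int\rho(t)\phi(s)\,dx\,ds+\mathcal R(t).\tag{6.4}$$
Here $\mathcal R$ collects the extra integrands. It vanishes if $\omega_0=0$.

*Step 3: the vorticity terms.* Assume $A>0$, and put $m(s)=\int\rho(s)^{3/2}$ and $K_*=1+\sup_{[0,t]}K$. For densities $\mu,\nu$ and a vector field $\xi$, the Hölder and Hardy-Littlewood-Sobolev inequalities give
$$\int\mu|\xi|\,\big(|\cdot|^{-1}*\nu\big)\le C\Big(\int\mu|\xi|^2\Big)^{1/2}\|\mu\|_{3/2}^{1/2}\|\nu\|_{3/2}.\tag{6.5}$$
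We have $|v|\le C|\cdot|^{-1}*\rho$ and $|\beta|\le C|\cdot|^{-1}*(\rho|u|)$. At time $s$, the density carried by the segments is a dilate of $\rho(t)$ by a factor in $[\theta,1]$, and its kinetic energy is at most $q(t)$. Hence, for $t\ge1$, (6.5) and (2.2) imply
$$\mathcal R(t)\le C_\theta K_*^{1/2}\Big(\int_0^tm\,ds+t\,m(t)\Big).\tag{6.6}$$

To bound $m$, apply (6.1) in the variables $(\lambda s,x)$ to
$$\mathsf T=\mathbf 1_{0<s<t}\begin{pmatrix}\lambda^2\rho&\lambda\rho u^\top\\ \lambda\rho u&\rho u\otimes u+p\,\mathrm{Id}\end{pmatrix},$$
and optimize in $\lambda>0$. Using (6.5) for the force, we get
$$A\int_0^t\!\!\int\rho^{\gamma+1/2}\le CM^{1/2}\Big(\|\rho u(0)\|_1+\|\rho u(t)\|_1+k\int_0^t\!\!\int\rho|\nabla\phi|\Big)\le C\Big(K_*^{1/2}+k\int_0^tm\,ds\Big).$$

If $k=0$ the right side is bounded. From $\rho^{3/2}\le\epsilon\rho+C_\epsilon\rho^{\gamma+1/2}$ we get $\int_0^tm=o(t)$, and so $\mathcal R(t_j)=o(t_j)$ along some sequence $t_j\to\infty$.

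If $k>0$ we absorb the last term by means of $\rho^{3/2}\le\epsilon\rho^{\gamma+1/2}+C_\epsilon\rho$. By (6.3) we get $\int_0^tm=O(t)$, and so $\mathcal R(t_j)=O(t_j\sqrt{\log t_j})$ along some sequence.

*Step 4: conclusion.* If $k>0$, take $\theta=1$ and divide (6.4) at $t=t_j$ by $t_j\log t_j$. By (6.2), (6.3) and $q=O(\log t)$, we find $3b\le2b$, a contradiction.

If $k=0$, divide by $t_j$ and use Lemma 3.1. We find
$$\mathcal E\le2\theta\sqrt{\mathcal E_w\mathcal E}+(1-\theta)^2\mathcal E .$$
Subtracting $\mathcal E$, dividing by $\theta$ and letting $\theta\to0$ gives $\mathcal E\le\mathcal E_w$ for every $w>U$, contrary to the assumption. □

*Remark* 6.1. In the restricted model [15] with $k>0$ and zero background, data at rest with positive density are subcritical. By Theorem 6.1, such data break down under the full equations whenever their mass and second moment are finite.

## 7. Global smooth solutions below the threshold

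We now show that the constant in (1.4) cannot be lowered, for any choice of the physical parameters.

**Theorem 7.1** (Sharpness of the threshold). *Let $n\ge3$, $k\in\mathbb R$, $A\ge0$ and $\gamma>1$. Given $M>0$, $w>0$ and $0<\mathcal E<\frac12Mw^2$, there is a global smooth irrotational solution with compactly supported density, mass $M$, energy $\mathcal E$, and $|u_0|\le w$ on $\mathbb R^n$.*

We start from a uniformly expanding solution. The next lemma is a variant of the results of Serre [23] and Grassin [10]; see [2] for the Poisson coupling. Its proof is in the Appendix.

**Lemma 7.2.** *Let $n\ge3$ and $\rho_0\ge0$, with $\rho_0$ and $\rho_0^{(\gamma-1)/2}$ smooth and supported in $\{|x|\le1-2\delta\}$, $\delta>0$. If $\varepsilon:=|k|+\sqrt A$ is small enough, the data $(\rho_0,\ u_0=x)$ have a global smooth solution. Its potential $V$ has continuous second derivatives in $x$, bounded on strips, and*
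$$\operatorname{supp}\rho(t)\subset\{|x|\le(1-\delta)(1+t)\},\qquad|k\nabla\phi|\le C\varepsilon(1+t)^{-2}.$$

This solution has $U=\infty$. We shall slow down its exterior while keeping it smooth.

*Proof of Theorem 7.1.* Choose $0<\mu_0<w$ with $\mathcal E<\frac12M\mu_0^2$. Choose $\rho_0$ as in Lemma 7.2, with mass $M$ and $\frac12\mu_0^2\int\rho_0|x|^2=\mathcal E$. A suitable translate of a small bump function will do. Choose a smooth radial function $\chi$ with bounded Hessian such that
$$\chi=\tfrac12|x|^2\ \text{ for }|x|\le1,\qquad\nabla^2\chi\ge c\langle x\rangle^{-3/2}\,\mathrm{Id},\qquad\sup|\nabla\chi|<w/\mu_0 ,$$
for some $c>0$. This is possible because $r^{-3/2}$ is integrable at infinity.

Assume first that $\varepsilon=|k|+\sqrt A$ is small. With $V$ from Lemma 7.2, solve
$$X_{tt}=-\nabla V(t,X),\qquad X(0)=a,\qquad X_t(0)=\nabla\chi(a).$$
For $|a|\le1$ this is the flow of that lemma. Let $|a|\ge1$. Then $|a+t\nabla\chi(a)|\ge|a|+t$, and as long as the path stays outside the support, $|X-a-t\nabla\chi(a)|\le C\varepsilon t$. By continuity, its distance from the support is at least $\frac\delta2(|a|+t)$ for all time. Hence along the path
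$$|\nabla^2V|\le C\varepsilon(|a|+t)^{-3}.$$

As long as $\nabla_aX$ is invertible, $N=\nabla_aX_t(\nabla_aX)^{-1}$ is symmetric and solves
$$N'=-N^2-\nabla^2V,\qquad N(0)\ge L^{-1}\mathrm{Id},\qquad L=C|a|^{3/2}.$$
Since $(t+L)^2\le C(|a|+t)^3$, we have $|\nabla^2V|<1/4(t+L)^2$ for small $\varepsilon$. The smallest eigenvalue of $N$ therefore stays above $1/2(t+L)$. Indeed, at a first contact with unit eigenvector $e$ we would have $(e\cdot Ne)'>-1/2(t+L)^2$, which is impossible. Also $N\le\nabla^2\chi+\big(\int_0^t|\nabla^2V|\big)\mathrm{Id}\le C\,\mathrm{Id}$.

It follows that $\det\nabla_aX\ge1$ for all $t$ when $|a|\ge1$. Thus $X(t,\cdot)$ is a proper local diffeomorphism of $\mathbb R^n$, and hence a diffeomorphism. The field $u=X_t\circ X^{-1}$ has bounded gradient on strips, solves (1.2), and agrees with the old velocity near the support. So $(\rho,u)$ is a global smooth solution with $u_0=\nabla\chi$.

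For general $k$ and $A$, apply this construction with the parameters
$$k\lambda^{2-n}\mu^{-2},\qquad A\lambda^{-n(\gamma-1)}\mu^{-2},$$
which are small for $\lambda$ large and $\mu$ near $\mu_0$. Then
$$\lambda^{-n}\rho(\mu t/\lambda,\,x/\lambda),\qquad\mu\,u(\mu t/\lambda,\,x/\lambda)$$
is a global smooth solution with parameters $k,A$. Its mass is $M$. Its energy is $\mu^2\mathcal E/\mu_0^2$ plus a term which is independent of $\mu$ and tends to zero as $\lambda\to\infty$. Choose $\mu=\mu(\lambda)\to\mu_0$ so that the energy equals $\mathcal E$. For large $\lambda$, the initial speed is at most $\mu\sup|\nabla\chi|<w$. □

*Remark* 7.1. Fix $M$ and $w$, and consider potential flows in $\mathbb R^3$ with $|u_0|\le w$, assuming $\gamma>6/5$ if $k<0$. By Theorems 3.2, 4.1 and 7.1, the set of energies of global smooth solutions contains $(0,\frac12Mw^2)$ and is contained in $[0,\frac12Mw^2]$.

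*Remark* 7.2. For $k\ne0$, no condition on $(M,\mathcal E,U)$ alone can guarantee the regularity of these flows. Changing the initial potential to a constant on a small ball in the exterior vacuum leaves all three quantities unchanged, and leads to breakdown by Proposition 5.3.

## 8. Appendix

*Proof of Lemma 7.2.* Set $s=t/(1+t)\in[0,1)$ and $y=x/(1+t)$, and write
$$u=y+(1-s)v,\qquad\sigma=(1-s)\tilde\sigma,\qquad\rho=(1-s)^n\tilde\rho .$$
With $D=\partial_s+v\cdot\nabla_y$, the equations become
$$D\tilde\sigma+\tfrac{\gamma-1}2\tilde\sigma\,\nabla\cdot v=\frac{1-n(\gamma-1)/2}{1-s}\,\tilde\sigma,$$
$$Dv+\tfrac{\gamma-1}2\tilde\sigma\nabla\tilde\sigma=k(1-s)^{n-4}\,\nabla G*\tilde\rho,\qquad D\tilde\rho+\tilde\rho\,\nabla\cdot v=0,$$
with $v(0)=0$. We treat $\tilde\rho$ as an independent unknown. Its algebraic relation to $\tilde\sigma$ is preserved along particle paths.

Fix an integer $m>n/2+3$. Since $n\ge3$,
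$$\|\nabla G*\tilde\rho\|_{H^m}\le C\big(\|\tilde\rho\|_{H^{m-1}}+\|\tilde\rho\|_{L^1}\big).$$
The usual iteration for symmetric hyperbolic systems [16, 17] gives a local solution. It continues on $[0,1)$ as long as
$$Y=\|(\tilde\sigma,v)\|_{H^m},\qquad Q=\|\tilde\rho\|_{H^{m-1}}+M$$
remain locally bounded. With $\nu=\min\{1/2,\,n(\gamma-1)/2\}$, the standard energy estimates read
$$Y'\le CY^2+\frac{1-\nu}{1-s}Y+\frac{C|k|}{1-s}Q,\qquad Q'\le CYQ .$$
Thus $\tilde Y=(1-s)^{1-\nu}Y$ satisfies
$$\tilde Y'\le C(1-s)^{\nu-1}\tilde Y^2+C|k|(1-s)^{-\nu}Q,\qquad\tilde Y(0)\le C\sqrt A .$$
Both weights are integrable on $(0,1)$. For small $\varepsilon$, a continuity argument therefore gives
$$\tilde Y\le C\varepsilon,\qquad\int_0^1Y\,ds\le C\varepsilon,\qquad Q\le2Q(0)\qquad\text{on }[0,1).$$
The solution is consequently global in $t$, and it has the stated regularity by Sobolev embedding. In the variable $y$, particles move by at most $C\int_0^1Y\,ds\le\delta$, which gives the bound on the support. Finally,
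$$|k\nabla_x\phi|=|k|(1+t)^{1-n}|\nabla G*\tilde\rho|\le C\varepsilon(1+t)^{-2}.\qquad\square$$

## References

[1] M. Bhatnagar and H. Liu, *A complete characterization of sharp thresholds to spherically symmetric multidimensional pressureless Euler-Poisson systems*, arXiv:2302.04428.

[2] X. Blanc, R. Danchin, B. Ducomet and Š. Nečasová, *The global existence issue for the compressible Euler system with Poisson or Helmholtz couplings*, J. Hyperbolic Differ. Equ. **18** (2021), 169–193.

[3] J. A. Carrillo and R. Shu, *Existence of radial global smooth solutions to the pressureless Euler-Poisson equations with quadratic confinement*, arXiv:2210.13657.

[4] D. Chae and E. Tadmor, *On the finite time blow-up of the Euler-Poisson equations in $\mathbb R^N$*, Commun. Math. Sci. **6** (2008), 785–789.

[5] J.-Y. Chemin, *Dynamique des gaz à masse totale finie*, Asymptotic Anal. **3** (1990), 215–220.

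[6] B. Cheng and E. Tadmor, *An improved local blow-up condition for Euler-Poisson equations with attractive forcing*, Physica D **238** (2009), 2062–2066.

[7] Y. Deng, T.-P. Liu, T. Yang and Z. Yao, *Solutions of Euler-Poisson equations for gaseous stars*, Arch. Ration. Mech. Anal. **164** (2002), 261–285.

[8] J. Dolbeault and G. Rein, *Time-dependent rescalings and Lyapunov functionals for the Vlasov-Poisson and Euler-Poisson systems, and for related models of kinetic equations, fluid dynamics and quantum physics*, Math. Models Methods Appl. Sci. **11** (2001), 407–432.

[9] S. Engelberg, H. Liu and E. Tadmor, *Critical thresholds in Euler-Poisson equations*, Indiana Univ. Math. J. **50** (2001), 109–157.

[10] M. Grassin, *Global smooth solutions to Euler equations for a perfect gas*, Indiana Univ. Math. J. **47** (1998), 1397–1432.

[11] Y. Guo, *Smooth irrotational flows in the large to the Euler-Poisson system in $\mathbb R^{3+1}$*, Comm. Math. Phys. **195** (1998), 249–265.

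[12] M. Hadžić and J. Jang, *A class of global solutions to the Euler-Poisson system*, Comm. Math. Phys. **370** (2019), 475–505.

[13] H.-L. Li and Y. Wang, *Formation of singularities of spherically symmetric solutions to the 3D compressible Euler equations and Euler-Poisson equations*, arXiv:1811.07398.

[14] C. Liu, *Blowups and long-time developments of irregularly-shaped Euler-Poisson dominated molecular clouds*, preprint, 2021.

[15] H. Liu and E. Tadmor, *Critical thresholds in 2D restricted Euler-Poisson equations*, SIAM J. Appl. Math. **63** (2003), 1889–1910.

[16] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer-Verlag, New York, 1984.

[17] T. Makino, *On a local existence theorem for the evolution equation of gaseous stars*, Patterns and Waves, North-Holland/Kinokuniya, 1986, 459–479.

[18] T. Makino, *Blowing up solutions of the Euler-Poisson equation for the evolution of gaseous stars*, Transport Theory Statist. Phys. **21** (1992), 615–624.

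[19] T. Makino and B. Perthame, *Sur les solutions à symétrie sphérique de l'équation d'Euler-Poisson pour l'évolution d'étoiles gazeuses*, Japan J. Appl. Math. **7** (1990), 165–170.

[20] T. Makino, S. Ukai and S. Kawashima, *Sur la solution à support compact de l'équation d'Euler compressible*, Japan J. Appl. Math. **3** (1986), 249–257.

[21] B. Perthame, *Non-existence of global solutions to Euler-Poisson equations for repulsive forces*, Japan J. Appl. Math. **7** (1990), 363–367.

[22] O. S. Rozanova, *On the behavior of multidimensional radially symmetric solutions of the repulsive Euler-Poisson equations*, Physica D **443** (2023), 133578.

[23] D. Serre, *Solutions classiques globales des équations d'Euler pour un fluide parfait compressible*, Ann. Inst. Fourier **47** (1997), 139–153.

[24] D. Serre, *Divergence-free positive symmetric tensors and fluid dynamics*, Ann. Inst. H. Poincaré Anal. Non Linéaire **35** (2018), 1209–1234.

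[25] D. Serre, *Compensated integrability. Applications to the Vlasov-Poisson equation and other models of mathematical physics*, J. Math. Pures Appl. **127** (2019), 67–88.

[26] T. Suzuki, *Irrotational blowup of the solution to compressible Euler equation*, J. Math. Fluid Mech. **15** (2013), 617–633.

[27] E. Tadmor and D. Wei, *On the global regularity of subcritical Euler-Poisson equations with pressure*, J. Eur. Math. Soc. **10** (2008), 757–769.

[28] C. Tan, *Eulerian dynamics in multidimensions with radial symmetry*, SIAM J. Math. Anal. **53** (2021), 3040–3071.

[29] D. Wei, E. Tadmor and H. Bae, *Critical thresholds in multi-dimensional Euler-Poisson equations with radial symmetry*, Commun. Math. Sci. **10** (2012), 75–86.
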